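\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\te}{\theta}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{Orthogonality relations for Koornwinder functions on a bilateral $q$-lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

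\begin{abstract}
The weight of the $BC_n$ analog of Bailey's $_6\psi_6$-sum has only finitely many orthogonal Koornwinder polynomials. We complete them by determining the joint spectral decomposition of the Koornwinder--van Diejen $q$-difference operators on the associated $\ell^2$-space, in every rank $n$ and for every coupling $0<t<1$. All spectral densities are explicit products. The continuous spectrum has multiplicities up to $2^n$, and for $t<q$ there are bands of bound pairs and a second kind of square-summable eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}
A beta-type sum over an unbounded set often has too few orthogonal polynomials to span its $L^2$-space. There may be only finitely many moments, or the measure may be a solution of an indeterminate moment problem that is not $N$-extremal. Both happen for Askey's $q$-beta integral \cite{Ask} over $z_-q^\Z\cup z_+q^\Z$. Groenevelt found the missing functions in both situations, for the Al-Salam--Carlitz II polynomials in \cite{G1} and for the big $q$-Jacobi polynomials in \cite{G2}. Askey's integral is a limit case of Bailey's $_6\psi_6$-sum \cite[(II.33)]{GR},
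\begin{equation}\label{eq:Bailey}
\sum_{x\in zq^\Z}\frac{(x^2,x^{-2})_\infty}{\prod_{j=1}^4(a_jx,a_j/x)_\infty}
=\frac{\te(z^2,z^{-2})}{\prod_{j=1}^4\te(a_jz,a_j/z)}\,
\frac{(q)_\infty\prod_{j<k}(q/a_ja_k)_\infty}{(q/a_1a_2a_3a_4)_\infty},
\end{equation}
where $|a_1a_2a_3a_4|>q$. In this paper we solve the completion problem for the $n$-variable version of \eqref{eq:Bailey}.

We fix $q,t\in(0,1)$. The base $q$ is omitted from $q$-shifted factorials, $\te(x)=(x,q/x)_\infty$, and $\N=\{0,1,\ldots\}$. Let
\[
\La=\{\la\in\Z^n\mid\la_1\geq\dots\geq\la_n\},\qquad \rho_i=\tfrac12(n+1)-i,\qquad x_\la=zq^\la t^\rho=(zq^{\la_i}t^{\rho_i})_{i=1}^n .
\]
Our conditions on the parameters are
\begin{equation}\label{eq:conditions}
z\in i\R\setminus\{0\},\qquad a_1,a_3\in\C\setminus i\R,\qquad a_2=-\overline{a_1},\qquad a_4=-\overline{a_3}.
\end{equation}
With
\[
c(x;a)=\prod_{i=1}^n\frac{\prod_{j=1}^4(a_jx_i)_\infty}{(x_i^2)_\infty}\prod_{i<j}\frac{(tx_ix_j)_\infty}{(x_ix_j)_\infty}
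\]
we define a weight on $\La$ by
\begin{equation}\label{eq:w}
w(\la)=\frac{1}{c(x;a)\,c(x^{-1};a)}\prod_{i<j}t^{\la_j-\la_i}\Big(1-\frac{x_i}{x_j}\Big)\frac{(qx_i/tx_j)_\infty}{(tx_i/x_j)_\infty},\qquad x=x_\la .
\end{equation}
It is positive by \eqref{eq:conditions}, and for $n=1$ it is the summand of \eqref{eq:Bailey}. Its total mass, when finite, was computed by van Diejen \cite{vD3}. The Koornwinder--van Diejen operators restrict to operators $L_1,\dots,L_n$ on $\mathcal H=\ell^2(\La,w)$. We will construct two families $\phi^\pm_\ga$ of solutions of $L_\ell f=e_\ell(\ga)f$, where $e_\ell(\ga)$ is the $\ell$th elementary symmetric polynomial in the numbers $\ga_i+\ga_i^{-1}$. For finitely supported $f$ we put
\[
(\mathcal F^\pm f)(\ga)=\sum_{\la\in\La}f(\la)\phi^\pm_\ga(\la)w(\la).
\]

The spectrum is described by the dual parameters
\[
b_1=\sqrt{a_1a_2a_3a_4/q},\qquad b_j=a_1a_j/b_1\quad(j=2,3,4).
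\]
They satisfy $b_2<0<b_1$ and $|b_3|=|b_4|=\sqrt q$. Let $b_+=\max(b_1,q/b_1)$ and $b_-=\min(b_2,q/b_2)$. The $n$ coordinates of a spectral point are grouped into blocks of three sorts.
\begin{itemize}
\item A \emph{chain} of sign $\pm$ is a finite, possibly empty, sequence with $|s_1|<|s_2|<\dots<1$ and $s_1\in b_\pm^{-1}q^{-\N}$, in which any two consecutive terms satisfy
\begin{equation}\label{eq:steps}
s_{j+1}/s_j\in t^{-1}q^{-\N}\qquad\text{or}\qquad s_js_{j+1}\in tq^{-1-\N}.
\end{equation}
\item A \emph{pair} is $(re^{i\varphi},re^{-i\varphi})$, with $r$ in the finite set $\mathcal P=\{r\in(0,1)\mid r^2\in tq^{-1-\N}\}$.
\item A \emph{free coordinate} is a number $e^{i\vartheta}$.
\end{itemize}
A \emph{type} $\tau$ consists of a positive chain $s^+$, a negative chain $s^-$, radii $r_1\leq\dots\leq r_m$ in $\mathcal P$, and a number $k\in\N$, such that $\#s^++\#s^-+2m+k=n$. There are finitely many types. Let $X_\tau$ be the set of points
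\[
\ga=(s^+,s^-,r_1e^{i\varphi_1},r_1e^{-i\varphi_1},\dots,r_me^{i\varphi_m},r_me^{-i\varphi_m},e^{i\vartheta_1},\dots,e^{i\vartheta_k})
\]
with all angles in $(0,\pi)$, with $\vartheta_1<\dots<\vartheta_k$, and with $\varphi_j<\varphi_{j+1}$ whenever $r_j=r_{j+1}$. It carries the measure $d\ga=\prod\frac{d\varphi_j}{2\pi}\prod\frac{d\vartheta_j}{2\pi}$, which is a unit mass if $m=k=0$. For $\eps\in\{\pm1\}^k$ we obtain $\ga^\eps$ by replacing each $\vartheta_j$ by $\eps_j\vartheta_j$. The map $e=(e_1,\dots,e_n)$ is real-valued and injective on the disjoint union $X$ of the sets $X_\tau$, so we regard $X$ as a subset of $\R^n$.

The densities are built from the two functions
\[
u(\xi)=\frac{(\xi^2,q\xi^2)_\infty}{\prod_{j=1}^4(b_j\xi,q\xi/b_j)_\infty},\qquad
h(\xi,\eta)=\frac{(\xi/\eta,\eta/\xi,\xi\eta,q\xi\eta)_\infty}{(t\xi/\eta,t\eta/\xi,t\xi\eta,q\xi\eta/t)_\infty}.
\]
Write $\res_{\xi=s}f(\xi)=\lim_{\xi\to s}(1-\xi/s)f(\xi)$. To a chain $s$, a pair $(\eta,\overline\eta)$ and a free coordinate $\xi$ we attach the factors
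\[
\prod_j\res_{\xi=s_j}\Big(u(\xi)\prod_{i<j}h(\xi,s_i)\Big),\qquad
u(\eta)u(\overline\eta)\res_{\xi=\overline\eta}h(\xi,\eta),\qquad u(\xi),
\]
respectively. We let $\Om_\tau(\ga)$ be the product of these factors over all blocks of $\ga$, multiplied by $h(\ga_i,\ga_j)$ for all $i<j$ in different blocks. Its singularities turn out to be removable.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $0<t<1$, and assume \eqref{eq:conditions}. Then $L_1,\dots,L_n$ are commuting bounded self-adjoint operators on $\mathcal H$.
\begin{enumerate}[(i)]
\item Their joint spectral measure $E$ is concentrated on $X$. For Borel sets $B\subset X$ and finitely supported $f,g$,
\begin{equation}\label{eq:main}
\langle E(B)f,g\rangle=\sum_\tau\int_{B\cap X_\tau}\ \sum_{\eps\in\{\pm1\}^k}(\mathcal F^+f)(\ga^\eps)\,(\mathcal F^-\overline g)(\ga^\eps)\,\Om_\tau(\ga^\eps)\,d\ga .
\end{equation}
\item For almost all $\ga\in X_\tau$ there is a unique inner product on $\C^{2^k}$ for which the integrand in \eqref{eq:main} is the inner product of $\big((\mathcal F^+f)(\ga^\eps)\big)_\eps$ and $\big((\mathcal F^+g)(\ga^\eps)\big)_\eps$. With these inner products $\mathcal F^+$ extends to a unitary operator
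\[
\mathcal H\to\bigoplus_\tau\int^\oplus_{X_\tau}\C^{2^k}\,d\ga,
\]
which turns $L_\ell$ into multiplication by $e_\ell(\ga)$.
\end{enumerate}
In particular, every type occurs in the spectrum, with multiplicity exactly $2^k$.
\end{thm}

No genericity assumption is made. Apart from the multiplicities, the main difference from one variable appears when $t<q$, since only then do pairs and steps of the second kind in \eqref{eq:steps} exist. The square-summable Koornwinder polynomials correspond to positive chains of length $n$ with steps of the first kind. The rest of $X$ describes their orthogonal complement.

The method of \cite{G1,G2} rests on the Green kernel of one second-order operator. It has also been used on the lattice of \eqref{eq:Bailey}, for the symmetric Al-Salam--Chihara polynomials \cite{CK}, and for the Askey--Wilson function transform \cite{KS}. The finite system of polynomials for \eqref{eq:Bailey} is studied in \cite{IZZ}. In several variables, the spectral theory on the one-sided cone of partitions follows from the orthogonality of the polynomials, and the spectrum is simple, see \cite{vD4}. Stokman \cite{St2} constructed non-polynomial eigenfunctions in every rank, with a Plancherel theorem for them in rank one. We know of no published spectral decomposition for the weight \eqref{eq:w} with $n\geq2$.

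Our replacement for the Green kernel is an integral of $\phi^+_\ga\phi^-_\ga$ over a small torus. Several ingredients are adapted from earlier work. Up to normalization, the series defining $\phi^\pm_\ga$ are Rains' virtual Koornwinder polynomials \cite{Ra}, which are closely related to the basic Harish-Chandra series of \cite{St3}. Orthogonality on a shifted torus appears for Baker--Akhiezer functions in \cite{CE}. Finding a spectrum by moving such a torus is the method of Heckman and Opdam \cite{HO}, and steps of the first kind occur in Stokman's residue calculus \cite{St1}. Sequences of steps of the second kind resemble the boundary bound states of the sine-Gordon model that Mattsson and Dorey \cite{MD} obtained by a bootstrap argument.

Section \ref{sect:polynomials} lists the facts about Macdonald and Koornwinder polynomials that we use. Section \ref{sect:spectral} contains the proof of Theorem \ref{thm:main}: we define the operators in \S\ref{ssec:operators}, construct $\phi^\pm_\ga$ in \S\ref{ssec:eigenfunctions}, prove the inversion formula on a small torus in \S\ref{ssec:inversion}, move the torus in \S\ref{ssec:residues}, and identify the spectral measure in \S\ref{ssec:decomposition}. In Section \ref{sect:orthogonality} we derive the orthogonality relations for the discrete spectrum and compare with the Al-Salam--Carlitz case.

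\section{The Macdonald and Koornwinder polynomials}\label{sect:polynomials}
We write $\one=(1,\dots,1)$, $\la^*=(-\la_n,\dots,-\la_1)$, and $|\ka|=\ka_1+\dots+\ka_n$ for $\ka\in\Z^n$. The operator $T_i$ multiplies the $i$th variable by $q$, and $T^\ka=\prod T_i^{\ka_i}$. By $\oint_rF$ we mean the mean value of $F$ over the torus on which all its variables have modulus $r$. Finally,
\[
v(y)=\frac{1-ty}{t^{1/2}(1-y)},\qquad \Delta(\ga)=\prod_{i\neq j}\frac{(\ga_i/\ga_j)_\infty}{(t\ga_i/\ga_j)_\infty}.
\]

For the Macdonald polynomials $P_\la(\ga)$, $\la\in\La$, we refer to \cite[Chapter VI]{Mac}. They are homogeneous of degree $|\la|$, contain only monomials dominated by $\la$, and satisfy $P_{\la+\one}=\ga^\one P_\la$ and $P_{\la^*}(\ga)=P_\la(\ga^{-1})$. They are eigenfunctions of
\[
M_\ell^\pm=\sum_{\#J=\ell}\ \prod_{i\in J,\,j\notin J}v\big((\ga_i/\ga_j)^{\pm1}\big)\prod_{i\in J}T_i^{\pm1},
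\]
and the eigenvalue is the $\ell$th elementary symmetric polynomial in the numbers $(q^{\la_i}t^{\rho_i})^{\pm1}$. With $y_{ij}=q^{\la_i-\la_j}t^{j-i}$,
\begin{equation}\label{eq:Macnorm}
\frac1{n!}\oint_1P_\la P_{\mu^*}\Delta=\de_{\la\mu}\prod_{i<j}\frac{(y_{ij},qy_{ij})_\infty}{(ty_{ij},qy_{ij}/t)_\infty}.
\end{equation}
We normalize by
\[
p_\la=P_\la\prod_{i<j}t^{(\la_i-\la_j)/2}\frac{(ty_{ij})_\infty}{(y_{ij})_\infty}=p_0\,\frac{P_\la}{P_\la(t^\rho)},\qquad p_0=\prod_{j=1}^n\frac{(t^j)_\infty}{(t)_\infty}.
\]
Comparing with \eqref{eq:w} gives
\begin{equation}\label{eq:pnorm}
\frac1{n!}\oint_1p_\la p_{\la^*}\Delta=\frac{1}{w(\la)\,c(x_\la;a)\,c(x_\la^{-1};a)}.
\end{equation}
Let $\|f\|_1$ be the sum of the absolute values of the coefficients of a polynomial $f$.

\begin{lemma}\label{lem:estimates}
There is a constant $C$ such that the following holds for all homogeneous polynomials $f$ of degree $m$ and all partitions $\mu$ of $m$.
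\begin{enumerate}[(i)]
\item If $f=(\ga_i-y\ga_j)g$ with $i\neq j$ and $0<y\leq1$, then $\|g\|_1\leq m\|f\|_1$.
\item $\|P_\mu\|_1\leq C(m+1)^C$.
\item If $f$ is symmetric, the coefficient of $P_\mu$ in $f$ has modulus at most $C\|f\|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $g$ is the polynomial part of $f\sum_{l<m}y^l\ga_j^l\ga_i^{-l-1}$. Since $y_{ij}\leq t$, the norms \eqref{eq:Macnorm} are bounded from above and away from zero. The lower bound and the Cauchy--Schwarz inequality give (iii). On the unit torus $\Delta$ is at least a positive constant times $\prod_{i<j}|\ga_i-\ga_j|^2$. So the upper bound shows that the coefficients of $P_\mu\prod_{i<j}(\ga_i-\ga_j)$ are uniformly bounded, and (ii) follows from (i).
\end{proof}

Let $W$ be the group that permutes and inverts the $n$ variables, and put
\[
A(y)=\frac{\prod_{j=1}^4(1-a_jy)}{b_1(1-y^2)(1-qy^2)},\qquad \al=a_1t^{(n-1)/2},\qquad\be=b_1t^{(n-1)/2}.
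\]
For $\ka\in\{0,\pm1\}^n$ with support $J$ we write $y_i=x_i^{\ka_i}$ and
\[
V_\ka(x;a)=\prod_{i\in J}A(y_i)\prod_{\substack{i,j\in J\\ i<j}}v(y_iy_j)v(qy_iy_j)\prod_{i\in J,\,j\notin J}v(y_ix_j)v(y_i/x_j).
\]
After a triangular change of generators, the commuting $W$-invariant operators of van Diejen \cite{vD1,vD2} have the form
\begin{equation}\label{eq:D}
D_\ell=\sum_{\ka:\ \#J\leq\ell}U_{\ell,J}(x;a)V_\ka(x;a)T^\ka,\qquad\ell=1,\dots,n.
\end{equation}
Here $U_{\ell,J}=1$ if $\#J=\ell$. About the other $U_{\ell,J}$ we only need to know that they are polynomials, with coefficients in $\Z[b_1^{\pm1},t^{\pm1}]$, in the functions $A(x_i^{\pm1})$, $v(x_i^{\pm1}x_j^{\pm1})$ and $v(q^{-1}x_i^{\pm1}x_j^{\pm1})$, $i\neq j$. Up to an additive constant and a scalar, $D_1$ is Koornwinder's operator \cite{Ko}.

The $D_\ell$ act triangularly, for the dominance order, on $W$-invariant Laurent polynomials. Their eigenfunctions are the monic Koornwinder polynomials $K_\nu(x;a)$, labeled by partitions $\nu$:
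\[
D_\ell K_\nu=e_\ell(\be q^\nu t^\rho)K_\nu .
\]
The homogeneous component of $K_\nu$ of highest degree is $P_\nu$, so the one of lowest degree is $P_{\nu^*}$.

The same holds for the parameters $b$, with the roles of $a_1$ and $b_1$ interchanged. For generic parameters we have the evaluation formula and the Pieri formula \cite{vD2,Sa},
\begin{gather}
K_\la(\be t^\rho;b)=\be^{-|\la|}P_\la(t^\rho)\,\frac{c(\al t^\rho;a)}{c(\al q^\la t^\rho;a)},\label{eq:evaluation}\\
e_\ell(\ga)\,\frac{K_\la(\ga;b)}{K_\la(\be t^\rho;b)}=\sum_\ka(U_{\ell,J}V_\ka)(\al q^\la t^\rho;a)\,\frac{K_{\la+\ka}(\ga;b)}{K_{\la+\ka}(\be t^\rho;b)},\label{eq:Pieri}
\end{gather}
where the sum is over those $\ka$ in \eqref{eq:D} for which $\la+\ka$ is a partition.

\section{Spectral analysis on the bilateral lattice}\label{sect:spectral}

\subsection{The $q$-difference operators}\label{ssec:operators}
We call $t$ \emph{exceptional} if $t^j=q$ for some $1\leq j<n$. Suppose first that $t$ is not exceptional. At $x=x_\la$ we have $x_ix_j<0$, and $x_i/x_j\notin\{1,q,q^{-1}\}$ for $i\neq j$. So the coefficients of $D_\ell$ are finite at $x_\la$, and they are real by \eqref{eq:conditions}.

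If $\la+\ka\notin\La$, then $\ka_{i+1}-\ka_i>\la_i-\la_{i+1}$ for some $i$, and $V_\ka(x_\la;a)$ contains the factor $v(t^{-1})=0$. Hence $D_\ell$ restricts to an operator on functions on $\La$,
\[
(L_\ell f)(\la)=\sum_{\mu\in\La}L_\ell(\la,\mu)f(\mu),\qquad L_\ell(\la,\la+\ka)=(U_{\ell,J}V_\ka)(x_\la;a).
\]
For exceptional $t$ we define $L_\ell(\la,\mu)$ by continuity in $t$. That the limit exists is shown in Proposition \ref{prop:selfadjoint}.

\subsection{Eigenfunctions}\label{ssec:eigenfunctions}
The eigenfunctions will be constructed from difference equations in the spectral variable. Let
\[
d(\ga;b)=\prod_{i=1}^n\frac{\prod_{j=1}^4(q\ga_i/b_j)_\infty}{(q\ga_i^2)_\infty}\prod_{i<j}\frac{(q\ga_i\ga_j/t)_\infty}{(q\ga_i\ga_j)_\infty},\qquad
\omega(\ga)=\frac1{c(\ga;b)\,d(\ga;b)},
\]
and define, for any $z\in\C\setminus\{0\}$,
\[
M_\ell(z)=\sum_{\ka:\ \#J\leq\ell}(\al z)^{|\ka|}\,(U_{\ell,J}V_\ka)(\ga;b)\,\frac{d(\ga;b)}{d(q^\ka\ga;b)}\,T^\ka .
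\]
These operators arise from the operators $D_\ell$ with parameters $b$ by the automorphism $T_i\mapsto\al zT_i$ and a conjugation, so they commute. Moreover,
\begin{equation}\label{eq:shiftM}
M_\ell(z)\circ\ga^\one=\ga^\one M_\ell(qz).
\end{equation}
Let $\mathcal R_0$ be the ring of symmetric formal power series in $\ga$, and let $\mathcal R=\bigcup_N\ga^{-N\one}\mathcal R_0$.

\begin{lemma}\label{lem:M}
\begin{enumerate}[(i)]
\item We have
\[
z^\ell M_\ell(z)=M_\ell^-+z\sum_\ka B_{\ell,\ka}T^\ka ,
\]
where each $\ka$ has fewer than $\ell$ entries $-1$ and $B_{\ell,\ka}$ is a polynomial in $z$. There is a product $\Pi$ of linear forms $\ga_i-\ga_j$ and $\ga_i-q\ga_j$ such that $\Pi B_{\ell,\ka}$ is holomorphic for $|\ga_1|,\dots,|\ga_n|<q^{1/2}$ and vanishes at $0$ to order at least $\deg\Pi$.
\item $M_1(z)=z^{-1}M_1^-+U_{1,\emptyset}(\ga;b)+z\,\omega^{-1}\circ M_1^+\circ\omega$.
\item $M_\ell(z)$ preserves each space $\ga^{-N\one}\mathcal R_0$, and
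\[
M_\ell(z)P_\mu=e_\ell(zq^\mu t^\rho)P_\mu+\text{terms of higher degree}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The factors of $V_\ka$ that depend on quotients $\ga_i/\ga_j$ are homogeneous of degree $0$, and $\Pi$ clears their denominators. We combine the other factors with those of $d(\ga;b)/d(q^\ka\ga;b)$. If $\ka_i=-1$, the factors depending on $\ga_i$ alone multiply to $a_1$, because $b_1b_2b_3b_4=qa_1^2$. If $\ka_i+\ka_j$ is $-1$ or $-2$, the factors depending on $\ga_i\ga_j$ multiply to $t^{1/2}$ or $t$, respectively. For positive $\ka_i$ or $\ka_i+\ka_j$ the corresponding products are holomorphic in the open unit polydisc.

It follows that the terms with $\ell$ entries $-1$ add up to $z^{-\ell}M_\ell^-$. Apart from quotients $\ga_i/\ga_j$, the poles of $U_{\ell,J}$ lie on $\ga_i\ga_j\in\{1,q,q^{-1}\}$, $i\leq j$. This proves (i). For (ii) we also use that the coefficient of $T_i$ in $D_1$ is $\al^{-1}\prod_{j\neq i}v(\ga_i/\ga_j)\cdot c(\ga;b)/(T_ic)(\ga;b)$.

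By \eqref{eq:shiftM} it suffices to prove (iii) for $\mathcal R_0$ and partitions $\mu$, and by continuity we may take the parameters generic. If $z=q^{-N}/\al$, then $M_\ell(z)$ is the conjugate of $D_\ell$ by $d(\ga;b)\ga^{N\one}$. So for $\mu_1\leq N$ the series
\begin{equation}\label{eq:polynomialcase}
d(\ga;b)\,\ga^{N\one}K_{\mu^*+N\one}(\ga;b)=P_\mu(\ga)+\text{terms of higher degree}
\end{equation}
is an eigenfunction with eigenvalue $e_\ell(zq^\mu t^\rho)$. These series span $\mathcal R_0$ modulo terms of degree greater than $N$, and by (i) the operator does not lower degrees. Thus (iii) holds up to degree $N$ for this $z$. In each fixed degree, $M_\ell(z)P_\mu$ is a Laurent polynomial in $z$ whose coefficients are rational in $\ga$. Letting $N$ vary proves (iii) for all $z$.
\end{proof}

Suppose that the points $zq^\mu t^\rho$, $\mu\in\La$, lie in distinct $W$-orbits. This is so for imaginary $z$, because then a product of two coordinates is never $1$. By Lemma \ref{lem:M}(iii) the commuting operators $M_\ell(z)$ are triangular, with distinct joint diagonal entries. Hence there is a unique $\Psi_\la(\,\cdot\,;z)\in\mathcal R$ with
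\begin{equation}\label{eq:Psi}
M_\ell(z)\Psi_\la=e_\ell(zq^\la t^\rho)\Psi_\la,\qquad\Psi_\la=p_\la+\text{terms of higher degree}.
\end{equation}
It lies in $\mathcal R_0$ if $\la$ is a partition, and by \eqref{eq:shiftM}
\begin{equation}\label{eq:shiftPsi}
\Psi_{\la+\one}(\ga;z)=\ga^\one\Psi_\la(\ga;qz).
\end{equation}

The coefficients of $\Psi_\la/p_0$ are rational in $z$ and the parameters, and they are regular wherever the orbits are distinct. Indeed, up to any given degree they can be computed recursively from one linear combination of the $z^\ell M_\ell(z)$ with distinct diagonal entries. The same argument applies at $z=0$, where these operators become the $M_\ell^-$. So the coefficients are also regular at $z=0$, and $\Psi_\la(\,\cdot\,;0)=p_\la$.

\begin{prop}\label{prop:convergence}
For imaginary $z\neq0$ the series $\Psi_\la(\ga;z)$ converges absolutely and locally uniformly for $0<|\ga_i|<q^{-1/2}$. In this domain $\Psi_\la(\ga;zq^N)\to p_\la(\ga)$ as $N\to\infty$.
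\end{prop}
\begin{proof}
By \eqref{eq:shiftPsi} we may assume that $\la$ is a partition. Write $\Psi=\Psi_\la$. Lemma \ref{lem:M}(i) turns \eqref{eq:Psi} into
\begin{equation}\label{eq:recursion}
M_\ell^-\Psi=z^\ell e_\ell(zq^\la t^\rho)\Psi-z\sum_\ka B_{\ell,\ka}T^\ka\Psi ,
\end{equation}
where the coefficients are polynomials in $z$. The eigenvalue of $M_\ell^-$ on $P_\mu$ is at least a positive constant times $q^{-\mu_1-\dots-\mu_\ell}$.

Let $\Psi^{(m)}$ be the homogeneous component of degree $m$, and let $R<q^{1/2}$. For $\ell=1$ all the shifts $T^\ka$ in \eqref{eq:recursion} are contractions for $\|\cdot\|_1$. Hence
\[
R^m\|\Pi\,M_1^-\Psi^{(m)}\|_1\leq C\max_{j\leq m}R^j\|\Psi^{(j)}\|_1 .
\]
We divide by $\Pi$ and invert $M_1^-$. From Lemma \ref{lem:estimates} and $\mu_1\geq m/n$ we get
\[
R^m\|\Psi^{(m)}\|_1\leq C'(m+1)^{C'}q^{m/n}\max_{j\leq m}R^j\|\Psi^{(j)}\|_1 .
\]
The factor in front of the maximum tends to $0$, so $R^m\|\Psi^{(m)}\|_1$ is bounded.

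Let $\mathcal U_\ell$ be the set where all $|\ga_i|$ are less than $q^{-1/2}$ and at most $\ell$ of them are at least $q^{1/2}$. We have shown convergence on $\mathcal U_0$. Suppose that $\Psi$ converges on $\mathcal U_{\ell-1}$. Then $\Pi$ times the right hand side of \eqref{eq:recursion} converges on $\mathcal U_0$, and by Lemma \ref{lem:estimates}(i) so does $M_\ell^-\Psi$. By Lemma \ref{lem:estimates}(iii) the coefficient of $P_\mu$ in $\Psi$ is therefore
\[
\mathcal O\big(q^{\mu_1+\dots+\mu_\ell}R^{-|\mu|}\big)\qquad\text{for every }R<q^{1/2}.
\]
If $\ell$ of the variables have modulus at most $R'/q$ and the others have modulus at most $R'$, each monomial in $P_\mu$ is bounded by $q^{-\mu_1-\dots-\mu_\ell}(R')^{|\mu|}$. Taking $R'<R$ and using Lemma \ref{lem:estimates}(ii), we obtain convergence on $\mathcal U_\ell$. The case $\ell=n$ is the first statement.

When $z$ is replaced by $zq^N$, each coefficient of $\Psi$ converges to the corresponding coefficient of $p_\la$. In particular each coefficient is bounded in $N$, so all the estimates above are uniform in $N$. The second statement follows by dominated convergence.
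\end{proof}

We now define, for $0<|\ga_i|<q^{-1/2}$,
\begin{equation}\label{eq:phi}
\begin{split}
\phi_\ga^+(\la)&=\be^{-|\la|}\,c(x_\la^{-1};a)\,\Psi_\la(\ga;z),\\
\phi_\ga^-(\la)&=\be^{|\la|}\,c(x_\la;a)\,\Psi_{\la^*}(\ga;z^{-1}).
\end{split}
\end{equation}
Both are holomorphic and symmetric in $\ga$. They are interchanged by $(z,\la)\mapsto(z^{-1},\la^*)$, which moves $x_\la$ within its $W$-orbit.

\begin{prop}\label{prop:eigenfunctions}
If $t$ is not exceptional, then $L_\ell\phi^\pm_\ga=e_\ell(\ga)\phi_\ga^\pm$ for $\ell=1,\dots,n$.
\end{prop}
\begin{proof}
Since $D_\ell$ is $W$-invariant, it is enough to treat $\phi^-_\ga$. Fix $\la$, divide the equation at $\la$ by $p_0\,c(x_\la;a)$, and take the coefficient of a monomial in $\ga$. The result is an identity between rational functions of $z$ and the parameters. So it suffices to verify it for generic parameters and $z=\al q^N$, for all large $N$. In that case \eqref{eq:polynomialcase}, the uniqueness of $\Psi_{\la^*}$, and \eqref{eq:evaluation} give
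\[
\phi_\ga^-(\la)=p_0\,\be^{-nN}c(\al t^\rho;a)\,d(\ga;b)\,\ga^{N\one}\,\frac{K_{\la+N\one}(\ga;b)}{K_{\la+N\one}(\be t^\rho;b)} .
\]
The factor in front of the quotient does not depend on $\la$, so the equation is \eqref{eq:Pieri}.
\end{proof}

Let $\Theta(x)=c(x^{-1};a)\,d(x;a)$. This is a quotient of theta-functions, and $\Theta(q^\la x)=\be^{2|\la|}\Theta(x)$. The numbers $\Theta_\pm=p_0\,\Theta(z^{\pm1}t^\rho)$ are nonzero.

\begin{lemma}\label{lem:asymptotics}
As $N\to\infty$,
\[
\phi^\pm_\ga(\pm N\one)=\Theta_\pm\,(\be^n\ga^\one)^N\big(1+o(1)\big).
\]
In particular, $\phi_\ga^\pm\neq0$. For almost all $\ga\in X_\tau$ the $2^k$ functions $\phi^+_{\ga^\eps}$ are linearly independent, and so are the functions $\phi^-_{\ga^\eps}$.
\end{lemma}
\begin{proof}
The asymptotic formula follows from \eqref{eq:shiftPsi}, Proposition \ref{prop:convergence} and $d(0;a)=1$. The numbers $(\ga^\eps)^\one$ have the same modulus, and for almost all $\ga$ they are distinct. A nontrivial linear combination of their $N$th powers, divided by the $N$th power of that modulus, does not tend to $0$.
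\end{proof}

\subsection{An inversion formula}\label{ssec:inversion}
Put
\[
\Om(\ga)=\omega(\ga)\Delta(\ga)=\prod_iu(\ga_i)\prod_{i<j}h(\ga_i,\ga_j),\qquad r_0=\min\big(1,b_+^{-1},|b_-|^{-1},\sqrt{t/q}\,\big).
\]
The function $\omega$ is holomorphic for $|\ga_i|<r_0$, and $\omega(0)=1$. For $0<r<r_0$ we set
\[
I(F)=\frac1{n!}\oint_rF\,\Om .
\]
If $F\in\mathcal R$, then $I(F)$ involves only the component of $F\omega$ of degree $0$. So $I$ is defined on all of $\mathcal R$, and it depends on finitely many coefficients of $F$.

\begin{prop}\label{prop:inversion}
For $\la,\mu\in\La$ we have $I\big(\phi^+_\ga(\la)\phi^-_\ga(\mu)\big)=\de_{\la\mu}/w(\la)$.
\end{prop}
\begin{proof}
By \eqref{eq:Macnorm} and the formula for their eigenvalues, $M_1^+$ and $M_1^-$ are each other's transpose for the bilinear form $\oint fg\Delta$ on $\mathcal R$. Together with Lemma \ref{lem:M}(ii) this gives
\[
I\big(g\,M_1(z)f\big)=I\big(f\,M_1(z^{-1})g\big),\qquad f,g\in\mathcal R .
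\]
Take $f=\Psi_\la(\,\cdot\,;z)$ and $g=\Psi_{\mu^*}(\,\cdot\,;z^{-1})$. Their eigenvalues are $e_1(x_\la)$ and $e_1(x_\mu)$. If $\la\neq\mu$, these differ for a dense set of pairs $(z,t)\in i\R\times(0,1)$. So $I(fg)=0$ for these pairs, and then for all pairs by continuity. If $\la=\mu$, the component of $fg\omega$ of degree $0$ is $p_\la p_{\la^*}$, and the result follows from \eqref{eq:pnorm} and \eqref{eq:phi}.
\end{proof}

\begin{prop}\label{prop:selfadjoint}
The matrix entries $L_\ell(\la,\mu)$ extend continuously to all $t\in(0,1)$, and Proposition \ref{prop:eigenfunctions} holds for all $t$. The $L_\ell$ are commuting bounded self-adjoint operators on $\mathcal H$. For every polynomial $G$ and finitely supported $f,g$,
\begin{equation}\label{eq:moments}
\big\langle G(L_1,\dots,L_n)f,g\big\rangle=I\big(G(e(\ga))\,(\mathcal F^+f)(\ga)\,(\mathcal F^-\overline g)(\ga)\big).
\end{equation}
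\end{prop}
\begin{proof}
Let $t$ be non-exceptional. We apply Proposition \ref{prop:eigenfunctions} to either one of the two factors in Proposition \ref{prop:inversion} and find
\[
\frac{L_\ell(\la,\mu)}{w(\mu)}=I\big(e_\ell(\ga)\phi^+_\ga(\la)\phi^-_\ga(\mu)\big)=\frac{L_\ell(\mu,\la)}{w(\la)}.
\]
The middle expression is continuous in $t\in(0,1)$. This gives the extension, and the eigenvalue equations pass to the limit coefficient by coefficient. Since the entries are real, $L_\ell$ is symmetric on the finitely supported functions, which it preserves. Repeated use of the eigenvalue equations proves \eqref{eq:moments} for any ordered product of the $L_\ell$, so they commute.

Let $C$ be the maximum of $|e_\ell|$ on the torus of radius $r$. By \eqref{eq:moments}, $\|L_\ell^Nf\|=\mathcal O(C^N)$ for finitely supported $f$. If $\|f\|=1$, the Cauchy--Schwarz inequality gives $\|L_\ell f\|\leq\|L_\ell^Nf\|^{1/N}$ for $N=2,4,8,\ldots$. Hence $\|L_\ell\|\leq C$.
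\end{proof}

\subsection{Residues}\label{ssec:residues}
We are going to let the radius in $I$ increase to $1$. The first lemma shows that only a few poles survive once some coordinates have been fixed.

\begin{lemma}\label{lem:poles}
\begin{enumerate}[(i)]
\item Let $s^+$ and $s^-$ be a positive and a negative chain. Consider $u(\xi)\prod_sh(\xi,s)$, with the product over the terms of both chains, on the set where $0<|\xi|\leq1$ and $|\xi|>|s|$ for all these terms. Its poles are simple, and they are exactly the numbers in this set that prolong $s^+$ or $s^-$ to a longer chain.
\item If $r\in\mathcal P$, then $h(\xi,\eta)h(\xi,r^2/\eta)$ is holomorphic near the set $r\leq|\xi|\leq1$, $|\eta|=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Six of the eight numbers $b_j$, $q/b_j$ have modulus at most $\sqrt q$, and the other two are $b_\pm$. So all zeros and poles in (i) are real, and each half-line involves only the chain of that sign. Let this chain be $s_1,\dots,s_m$, and put
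\[
S_0=b_\pm^{-1}q^{-\N},\qquad
S_j=\begin{cases}s_jt^{-1}q^{-\N},&|s_j|\leq t,\\ s_j^{-1}tq^{-1-\N},&|s_j|>t.\end{cases}
\]
In each of the two cases the other progression lies outside the closed unit disc.

In the given set, $u$ contributes simple poles on $S_0$ and a simple zero at $\pm1$. The factor $h(\xi,s_j)$ contributes simple poles on $S_j$ and simple zeros on $s_jq^{-\N}$. Since $s_j\in S_{j-1}$ and $|\xi|>|s_j|$, we have $\xi\in S_{j-1}$ if and only if $\xi\in s_jq^{-\N}$. So the zeros of $h(\xi,s_j)$ cancel exactly the poles on $S_{j-1}$. What remains are simple poles at the points of $S_m$ of modulus less than $1$. This proves (i).

For (ii) write $r^2=tq^{-l}$ and $\eta'=r^2/\eta$. Since $r>t$, the only denominators that can vanish are $(q\xi\eta/t)_\infty=(q^{1-l}\xi/\eta')_\infty$ and the same with $\eta$ and $\eta'$ interchanged. Their zeros are simple, and they are canceled by the numerators $(\xi/\eta',\eta'/\xi)_\infty$ and $(\xi/\eta,\eta/\xi)_\infty$.
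\end{proof}

The next lemma describes the passage through one radius. It allows real poles and pairs to appear at the same time.

\begin{lemma}\label{lem:crossing}
Let $G$ be symmetric and holomorphic near the $k$-dimensional torus of radius $r$, and let
\[
Y(\ga)=G(\ga)\prod_i\frac1{r^2-\ga_i^2}\prod_{i<j}\frac{(\ga_i-\ga_j)^2}{r^2-\ga_i\ga_j}.
\]
For $S\subset\{r,-r\}$ and $m\in\N$ with $k'=k-\#S-2m\geq0$, let $Y_{S,m}$ be the function of $\eta_1,\dots,\eta_m$ and $k'$ further variables that is obtained as follows. Apply $\res$ in $\#S$ of the variables at the points of $S$, call $m$ of the others $\eta_j$, and apply $\res$ in $m$ more variables at the points $r^2/\eta_j$. Then $Y_{S,m}$ is holomorphic in the $\eta_j$ near $|\eta_j|=r$. For $r'<r<r''$ close to $r$,
\[
\frac1{k!}\oint_{r'}Y=\sum_{S,m}\frac1{2^m\,m!\,k'!}\oint_r\oint_{r''}Y_{S,m},
\]
where $\oint_r$ refers to the $\eta_j$ and $\oint_{r''}$ to the remaining $k'$ variables.
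\end{lemma}
\begin{proof}
After a residue at $s=\pm r$, every other variable $\xi$ has the factor $(\xi-s)^2/(r^2-s\xi)=(s-\xi)/s$. It introduces no pole, and it cancels the pole at $\xi=s$. After a residue at $\eta'=r^2/\eta$ we are left with the factors
\[
\frac{(\eta-\eta')^2}{(r^2-\eta^2)(r^2-\eta'^2)}=-\frac1{r^2},\qquad
\frac{(\xi-\eta)^2(\xi-\eta')^2}{(r^2-\xi\eta)(r^2-\xi\eta')}=\frac{(\xi-\eta)(\xi-\eta')}{r^2}.
\]
So the result is holomorphic in $\eta$, and $\eta$ causes no poles in the other variables. In both cases the remaining integrand has the same form as $Y$.

We may assume $r'r''>r^2$, since neither side depends on the choice of $r'$ and $r''$. Move the variables one at a time from radius $r'$ to radius $r''$. The moving variable meets the poles at $\pm r$, and the poles at $r^2/\ga_j$ for those $\ga_j$ that still have modulus $r'$. It does not meet them for those of modulus $r''$. The poles it meets are distinct for almost all values of the other variables. When it is paired with $\ga_j$, we put $\eta=\ga_j$ and move $\eta$ to radius $r$.

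In this way we obtain exactly one term for every choice of a set $S$, of distinct variables for the points of $S$, and of $m$ disjoint unordered pairs among the other variables. For generic $\eta_j$ the residues concern disjoint sets of variables and no further polar divisors, so their order is immaterial. By symmetry the terms with given $S$ and $m$ are equal, and their number is $k!/(2^m\,m!\,k'!)$.
\end{proof}

\begin{prop}\label{prop:residues}
Let $F$ be symmetric and holomorphic for $0<|\ga_i|<q^{-1/2}$. Then
\[
I(F)=\sum_\tau\int_{X_\tau}\sum_{\eps\in\{\pm1\}^k}F(\ga^\eps)\,\Om_\tau(\ga^\eps)\,d\ga .
\]
Each function $\ga\mapsto\Om_\tau(\ga^\eps)$ is bounded and continuous on $X_\tau$, and nonzero almost everywhere.
\end{prop}
\begin{proof}
Call $r\in(0,1)$ critical if $r\in\mathcal P$ or if $\pm r$ is a term of a chain. There are finitely many critical radii. For non-critical $r\in(0,1]$, let $I_r$ be the following sum over the types in which all chain terms have modulus less than $r$ and all $r_j$ are less than $r$. The term of type $\tau$ is the integral of $F\Om_\tau$, where the angles $\varphi_j$ are integrated as in $X_\tau$ and the $k$ free coordinates by $\frac1{k!}\oint_r$. Then $I_r=I(F)$ for small $r$, and $I_1$ is the right hand side of the formula.

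For $\xi$ and $\eta$ near the circle of radius $r\leq1$, the function $h(\xi,\eta)$ has a double zero on $\xi=\eta$. Its only possible pole is a simple one on $\xi\eta=r^2$, which is present exactly when $r\in\mathcal P$. For $r=1$ and $t\in q^{1+\N}$, note that the zero of $(q\xi\eta/t)_\infty$ is canceled by $(\xi\eta)_\infty$. Together with Lemma \ref{lem:poles} this shows that at a non-critical radius every integrand is holomorphic in the free coordinates. So $I_r$ is locally constant.

At a critical radius $r$ the same facts show that every integrand, as a function of the free coordinates, has the form required in Lemma \ref{lem:crossing}. The residue at $\pm r$ vanishes unless $\pm r$ prolongs the chain of that sign, and the residues for pairs vanish unless $r\in\mathcal P$. The residues that remain are the factors in the definition of $\Om_\tau$. They are invariant under $\eta_j\mapsto r^2/\eta_j$ and symmetric in the $\eta_j$, so the factor $1/(2^mm!)$ restricts the new angles to $0<\varphi_1<\dots<\varphi_m<\pi$.

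Every type arises exactly once, by adding its chain terms and pairs in order of increasing modulus. So $I_r$ does not jump at critical radii, and $I(F)=I_1$.

Boundedness and continuity of $\Om_\tau$ follow from the holomorphy in Lemmas \ref{lem:poles} and \ref{lem:crossing}. The factor of a chain is nonzero, because by Lemma \ref{lem:poles}(i) each of its residues is taken at a pole of order exactly one. The factors $h(s,s')$ with $s>0>s'$ are nonzero. Every other factor is a meromorphic function of the angles that does not vanish identically.
\end{proof}

\subsection{Spectral decomposition}\label{ssec:decomposition}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We first justify the identification of $X$ with a subset of $\R^n$. The value $e(\ga)$ determines the $W$-orbit of $\ga$. In this orbit the coordinates in the open unit disc are unique. The real ones give the two chains and the others give the pairs, while the coordinates on the unit circle give the angles $\vartheta_j$. So $e$ is injective on $X$, and it is real-valued because $\overline\ga$ is $W$-conjugate to $\ga$.

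By Proposition \ref{prop:selfadjoint} the operators have a compactly supported joint spectral measure $E$ on $\R^n$. For $\ga\in X_\tau$ let $N_\ga(f,g)$ denote the integrand in \eqref{eq:main}. By \eqref{eq:moments} and Proposition \ref{prop:residues},
\[
\int_{\R^n}G\,d\langle Ef,g\rangle=\sum_\tau\int_{X_\tau}G(e(\ga))\,N_\ga(f,g)\,d\ga
\]
for all polynomials $G$. A compactly supported complex measure is determined by its moments. This proves (i).

Since $\langle E(B)f,f\rangle\geq0$ and $N_\ga(f,f)$ is continuous in $\ga$, the sesquilinear form $N_\ga$ is positive semidefinite. By Lemma \ref{lem:asymptotics}, for almost all $\ga\in X_\tau$ both maps
\[
f\mapsto\big((\mathcal F^\pm f)(\ga^\eps)\big)_\eps
\]
send the finitely supported functions onto $\C^{2^k}$. For almost all $\ga$ we also have $\Om_\tau(\ga^\eps)\neq0$ for every $\eps$. For such $\ga$ the null space of $N_\ga$ is exactly the kernel of the map with the plus sign. So $N_\ga$ induces an inner product on $\C^{2^k}$, which depends measurably on $\ga$.

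By (i), $\mathcal F^+$ extends to an isometry into the direct integral. By the symmetry of $L_\ell$ and Proposition \ref{prop:eigenfunctions} it intertwines $L_\ell$ with multiplication by $e_\ell$. Its range is therefore invariant under multiplication by all bounded Borel functions on $X$. A section that is orthogonal to the range is then orthogonal, in almost every fiber, to the images of all the functions supported at one point of $\La$. These images span the fiber, so the section is zero. This proves (ii).
\end{proof}

\begin{cor}
The joint spectrum of $L_1,\dots,L_n$ is the closure of $X$. The unitary equivalence class of $(L_1,\dots,L_n)$ does not depend on $z$.
\end{cor}
\begin{proof}
Neither $X$ nor the multiplicities depend on $z$.
\end{proof}

\begin{remark}
The numbers $-i(x_j+x_j^{-1})$ can be viewed as the positions of $n$ ordered particles on the real line. In this picture a free coordinate is a particle that can arrive from either end of the line, which accounts for the factor $2$ in the multiplicity. A pair consists of two particles at nearly opposite positions that move together, and a chain consists of particles that stay near the origin.

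For example, let $n=2$, $q^2\leq t<q$ and $b_+,|b_-|\leq1$. Then there are no nonempty chains. The joint spectrum consists of a two-dimensional part of multiplicity $4$ and a curve of multiplicity $1$, on which $L_1$ acts by $2(\sqrt{t/q}+\sqrt{q/t})\cos\varphi$.
\end{remark}

\section{Orthogonality relations}\label{sect:orthogonality}
Let $X_{\mathrm d}$ be the finite set of points of $X$ that consist of two chains only. For such a point $\ga$ we write $\Om_\ga$ for $\Om_\tau(\ga)$.

\begin{thm}\label{thm:discrete}
The joint eigenvalues of $L_1,\dots,L_n$ on $\mathcal H$ are the points of $X_{\mathrm d}$, and they are simple. For $\ga\in X_{\mathrm d}$ the functions $\phi^+_\ga$ and $\phi^-_\ga$ are proportional and span the eigenspace, and
\[
\sum_{\la\in\La}\phi_\ga^+(\la)\,\phi^-_{\ga'}(\la)\,w(\la)=\frac{\de_{\ga\ga'}}{\Om_\ga},\qquad\ga,\ga'\in X_{\mathrm d}.
\]
\end{thm}
\begin{proof}
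By Theorem \ref{thm:main} the atoms of $E$ are the points of $X_{\mathrm d}$, and $E(\{\ga\})f=\Om_\ga(\mathcal F^+f)(\ga)\,\phi^-_\ga$ is a projection of rank one. The $L_\ell$ commute with complex conjugation, so the kernel $\Om_\ga\phi^+_\ga(\la)\phi_\ga^-(\mu)$ of this projection is real and symmetric. Hence $\phi^+_\ga$ is a multiple of $\phi^-_\ga$. For $\ga=\ga'$ the formula says that the projection has trace $1$. For $\ga\neq\ga'$ it is the orthogonality of different eigenspaces.
\end{proof}

For $n=1$ and $t$ arbitrary, only the first terms of chains occur. For $n=2$ and $t<q$, a step of the second kind gives for instance the eigenvalue $\ga=(b_1^{-1},tb_1/q)$, whenever $\sqrt{q/t}<b_1<q/t$. In this range not even the constant function is in $\mathcal H$.

We now locate the polynomials. Let $\nu$ be a partition with $b_1t^{n-1}q^{\nu_1}>1$. The coordinates of $\be^{-1}q^{-\nu}t^{-\rho}$, in increasing order, form a positive chain $\ga(\nu)\in X_{\mathrm d}$. For the partitions $\mu$ dominated by $\nu$ all coordinates of $\be q^\mu t^\rho$ exceed $1$. So these points lie in distinct $W$-orbits, and $K_\nu(\,\cdot\,;a)$ is well defined.

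\begin{cor}\label{cor:polynomials}
For partitions $\nu,\nu'$ with $b_1t^{n-1}q^{\max(\nu_1,\nu_1')}>1$,
\[
\sum_{\la\in\La}K_\nu(x_\la;a)\,K_{\nu'}(x_\la;a)\,w(\la)=\de_{\nu\nu'}\,\frac{P_\nu(t^\rho)^2}{\Theta_+\Theta_-\,\Om_{\ga(\nu)}} .
\]
The orthogonal complement of these polynomials in $\mathcal H$ is mapped unitarily by $\mathcal F^+$ onto the part of the direct integral over the remaining points of $X$.
\end{cor}
\begin{proof}
Let $m_1\geq\dots\geq m_n$ be the absolute values of the entries of $\la$. The quasi-periodicity of $\te$ gives
\[
w(\la)\leq C\prod_ib_1^{-2|\la_i|}\prod_{i<j}t^{-|\la_i-\la_j|-|\la_i+\la_j|}=C\prod_i(b_1t^{n-i})^{-2m_i}.
\]
We also have $|K_\nu(x_\la;a)|\leq C'\prod_iq^{-\nu_im_i}$. Since $b_1t^{n-i}q^{\nu_i}>1$ for all $i$, the restriction of $K_\nu$ to the lattice is in $\mathcal H$. By Theorem \ref{thm:discrete} it is a multiple of $\phi^\pm_{\ga(\nu)}$.

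As $N\to\infty$ we have $K_\nu(x_{\pm N\one};a)\sim z^{\mp|\nu|}q^{-N|\nu|}P_\nu(t^\rho)$, and $\be^n\ga(\nu)^\one=q^{-|\nu|}$. Comparing with Lemma \ref{lem:asymptotics} gives
\[
\phi^\pm_{\ga(\nu)}(\la)=\frac{\Theta_\pm\,z^{\pm|\nu|}}{P_\nu(t^\rho)}\,K_\nu(x_\la;a).
\]
The result now follows from Theorems \ref{thm:discrete} and \ref{thm:main}.
\end{proof}

For $\nu=0$ the products in $\Om_{\ga(0)}$ telescope, and for $b_1t^{n-1}>1$ we get
\[
\sum_{\la\in\La}w(\la)=\frac1{\Theta(zt^\rho)\,\Theta(z^{-1}t^\rho)}\prod_{j=1}^n\frac{(q,t)_\infty\prod_{k<l}(qt^{1-j}/a_ka_l)_\infty}{(t^j,\,qt^{2-n-j}/a_1a_2a_3a_4)_\infty}.
\]
So van Diejen's summation formula \cite{vD3} on this lattice, and \eqref{eq:Bailey} for $n=1$, express the mass of a single atom of the spectral measure.

\begin{remark}
Let us indicate how the spectrum found in \cite{G1} fits in. Take $n=1$, $z_-<0<z_+$, and
\[
z^2=z_+/z_-,\qquad\epsilon=z_+q^N/z,\qquad(a_1,a_2,a_3,a_4)=\Big(\epsilon\mathsf c,\ \epsilon\mathsf d,\ \frac q{\epsilon\mathsf a},\ \frac q{\epsilon\mathsf b}\Big),
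\]
with $\mathsf b=\overline{\mathsf a}$ and $\mathsf d=\overline{\mathsf c}$. As $N\to\infty$ the points $y=\epsilon(x+x^{-1})$, $x\in zq^\Z$, approach $z_-q^\Z\cup z_+q^\Z$, and the rescaled weight tends to Askey's weight $|y|(\mathsf ay,\mathsf by)_\infty/(\mathsf cy,\mathsf dy)_\infty$. The Al-Salam--Carlitz II case is the further limit $\mathsf a,\mathsf b\to0$, in which $b_1\to\infty$.

In the variable $1/(b_1s)$ the positive chains then fill $q^\N$, and the negative chains fill $(\mathsf c\mathsf dz_-z_+)^{-1}q^\Z$. These are the two series of eigenvalues in \cite{G1}, which belong to the polynomials and to the complementary functions, respectively. This comparison is formal. We have not proved that the spectral measures converge in these limits.
\end{remark}

\end{document}
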